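\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Localized Navier--Stokes Flows with Planar Vorticity\\ Are Axially Symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions of the three-dimensional Navier--Stokes equations whose
initial vorticity has Gaussian decay. We prove that if one component of the
vorticity vanishes on an open subset of space-time, then the solution is
axially symmetric without swirl. The data may be arbitrarily large.
\end{abstract}

\section{Introduction}

The vorticity of a viscous fluid is transported, diffused and stretched.
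Stretching is under control for two classical families of large solutions:
plane flows, and axially symmetric flows without swirl. In both families the
vorticity stays in a fixed plane. Only the second contains flows that are
localized in $\R^3$. It is natural to ask whether there are other localized
flows with planar vorticity. We show that there are none.

We study the equations
\begin{equation}\label{NS}
\p_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \nabla\cdot u=0,\qquad
u(\cdot,0)=u_0
\end{equation}
in $\R^3$, and write $\omega=\curl u$. The initial velocity is divergence free
and satisfies
\begin{equation}\label{data}
u_0\in H^3(\R^3),\qquad \int e^{a|x|^2}|\omega_0|^2\,dx<\infty
\quad\text{for some }a>0.
\end{equation}
This covers all smooth finite-energy data with compactly supported vorticity.
Let $u\in C([0,T_*);H^3)$ be the maximal strong solution.

\begin{thm}\label{main}
Assume \eqref{data}, and suppose that $\omega_3=0$ on a nonempty open subset of
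$\R^3\times(0,T_*)$. Then there is a line parallel to $e_3$ about which
$u(\cdot,t)$ is axially symmetric without swirl for every $t\ge0$.
\end{thm}

The converse is immediate. The theorem is a nonlinear phenomenon, since the
Stokes flow preserves the condition $\omega_3=0$ for every initial vorticity
$\curl(fe_3)$. Some decay is necessary, as plane flows and parallel flows
$u=w(x_1,x_2,t)e_3$ show. Our proof uses the Gaussian decay in \eqref{data}, and
we do not know whether finite energy would suffice.

The starting point is that $\omega_3\equiv0$ forces the quadratic constraint
$\omega\cdot\nabla u_3=0$. As $t\to\infty$, a multiple of the rescaled vorticity
converges to a nonzero Hermite function, and the constraint makes this function
axially symmetric. The angular derivative of the vorticity about any vertical
axis also has a leading Hermite term, unless it vanishes identically. We show
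that this term can only be an infinitesimal translation. It is therefore removed
by moving the axis, which gives exact symmetry.

This argument takes place at large times, so we must first exclude blow-up
without knowing the symmetry.

\begin{thm}\label{global}
Under the assumptions of Theorem \ref{main}, $T_*=\infty$.
\end{thm}

Here we use analyticity to label the vortex lines of each horizontal plane by
one real parameter. The total circulation, counted in this parameter, obeys a
one-dimensional parabolic inequality. This gives a scale-invariant bound to
which backward uniqueness can be applied.

We now recall related work. Ladyzhenskaya \cite{La} and Ukhovskii and Yudovich
\cite{UY} proved global regularity for axially symmetric flows without swirl.
The corresponding Liouville theorem for ancient solutions is in \cite{KNSS}.
Chae and Choe \cite{CC} showed that two components of the vorticity control
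regularity, and the analogous question for one component is a well-known
problem. Theorem \ref{main} describes its extreme case completely for localized
data, but gives no criterion when $\omega_3\neq0$. Lei, Ren and Tian \cite{LRT}
proved regularity when large vorticity lies in a double cone, a hypothesis which
does not cover planar vorticity. The closest result known to us is the recent
Liouville theorem \cite{Pl} for \emph{steady} flows with planar vorticity and
finite Dirichlet integral.

Several of our tools are borrowed. The use of similarity variables for the
vorticity follows Gallay and Wayne \cite{GW}, and the Dirichlet quotient
argument is that of Foias and Saut \cite{FS}. The circulation inequality extends
the decay of $\|\omega^\theta/r\|_{L^1}$ in the symmetric case, see \cite{GS}.
The labelling of vortex lines is a version with parameters of the factorization
of first integrals of Mattei and Moussu \cite{MM}. The blow-up argument follows
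Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}.

In Section 2 we derive the equations for planar vorticity and prove the
circulation inequality. Theorem \ref{main} is deduced from Theorem \ref{global}
in Section 3, and Theorem \ref{global} is proved in Section 4. The Appendix
contains the factorization lemma.

\section{Planar Vorticity and a Circulation Inequality}

We write $x=(x_h,z)$ and $u=(u_h,w)$. The symbols $(r,\theta)$ denote polar
coordinates in a horizontal plane, and
\[
\{f,g\}=\p_1f\,\p_2g-\p_2f\,\p_1g=r^{-1}(f_rg_\theta-f_\theta g_r).
\]
We use $\lesssim$ for an inequality up to a constant. The solution is real
analytic in $\R^3\times(0,T_*)$, see \cite{Ma,WGX}. Hence $\omega_3\equiv0$.

Fix $t_0>1/(4a)$ and set
\[
y=\frac{x}{\sqrt{t+t_0}},\quad \tau=\log(t+t_0),\quad
U=\sqrt{t+t_0}\,u,\quad \Omega=(t+t_0)\,\omega .
\]
The vorticity equation becomes
\begin{equation}\label{sim}
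\p_\tau\Omega+A\Omega=-U\cdot\nabla\Omega+\Omega\cdot\nabla U,\qquad
A=-\Delta-\tfrac12y\cdot\nabla-1 .
\end{equation}
The operator $A$ is self-adjoint in $X=L^2(e^{|y|^2/4}dy)$ and is conjugate to a
harmonic oscillator. Its eigenvalues are $(n+1)/2$, $n\ge0$. The eigenfunctions
are the \emph{Hermite functions} $P(\p)G$, where $G=e^{-|y|^2/4}$ and $P$ is a
homogeneous polynomial of degree $n$. We have
\[
\|\nabla\Omega\|_X+\|e^{|y|^2/8}\Omega\|_{H^1}\lesssim\|A^{1/2}\Omega\|_X .
\]
We may view \eqref{sim} as a linear equation whose coefficients are bounded on
compact time intervals. Solving it in $X$ and using uniqueness in $L^2$, we get
\begin{equation}\label{class}
\Omega\in C(D(A^{1/2}))\cap L^2_{\rm loc}(D(A))\qquad\text{for }0<t<T_*.
\end{equation}
Since $\nabla\omega$ is bounded at each positive time, interpolation shows that
$\omega(\cdot,t)$ has pointwise Gaussian decay.

The field $\omega$ is horizontal and divergence free. Therefore
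\begin{equation}\label{stream}
\omega=\curl(fe_3)=(\p_2f,-\p_1f,0),\qquad u=\mathbb P(fe_3),\qquad
\Delta w=\Delta_hf,
\end{equation}
where $f$ tends to zero at infinity and $\mathbb P$ is the Leray projection.
We have $u\times\omega=(w\nabla_hf,\,-u_h\cdot\nabla_hf)$. The third component
of $\p_t\omega-\Delta\omega=\curl(u\times\omega)$ is thus the constraint
\begin{equation}\label{con}
\{f,w\}=0 .
\end{equation}

For the rest of this section put $\zeta=(z,t)$ and replace $f$ by
$f-f(0,\zeta)$, which is analytic. By \eqref{con} there is an analytic $Q$ with
$\nabla_hQ=w\nabla_hf$. The other two components of the vorticity equation give
\begin{equation}\label{feq}
\p_tf+\p_zQ-\p_z^2f=\Delta_hf-u_h\cdot\nabla_hf+c(\zeta)
\end{equation}
for some function $c$. Let $D\subset\R^2$ be a closed disk, and let $\mathcal O$
be the open set of those $\zeta$ for which $f(\cdot,\zeta)$ is not constant.
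The following lemma is proved in the Appendix.

\begin{lem}\label{fact}
Every point of $\mathcal O$ has a neighborhood $O$ for which there are an open
interval $I$ and smooth functions $\sigma:D\times O\to I$ and
$F,W:I\times O\to\R$ with
\[
f=F(\sigma,\zeta),\qquad w=W(\sigma,\zeta).
\]
The zeros of $F_s(\cdot,\zeta)$ are isolated. These functions can be chosen so
that
\begin{equation}\label{GJ}
\Gamma(\zeta)=\int_{\sigma(D,\zeta)}|F_s|\,ds,\qquad
J(\zeta)=\int_{\sigma(D,\zeta)}W|F_s|\,ds
\end{equation}
agree on overlapping neighborhoods.
\end{lem}

We put $\Gamma=J=0$ outside $\mathcal O$.

\begin{rem}
In an axially symmetric flow, $\Gamma$ plays the role of
$\int|\omega^\theta|\,dr$. In general, vortex lines with the same label $\sigma$
are counted only once. For this reason the splitting of a vortex line at a
saddle point of $f$ does not create circulation.
\end{rem}

\begin{prop}[Circulation inequality]\label{circ}
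The functions $\Gamma$ and $J$ are locally Lipschitz in $\R\times(0,T_*)$, and
\begin{equation}\label{size}
\operatorname*{osc}_Df\le\Gamma\le\operatorname{diam}(D)\max_D|\omega|,\qquad
|J|\le\Gamma\max_D|w|.
\end{equation}
In the sense of distributions,
\begin{equation}\label{ineq}
\p_t\Gamma+\p_zJ-\p_z^2\Gamma\le2\max_{\p D}|\Delta_hf-u_h\cdot\nabla_hf| .
\end{equation}
\end{prop}

\begin{proof}
Fix $\zeta_0\in\mathcal O$ and write $\sigma(D,\zeta_0)=[s_0,s_N]$. Let
$s_1<\dots<s_{N-1}$ be the interior points where $F_s$ changes sign, and let
$\epsilon_i$ be its sign on $(s_{i-1},s_i)$. Choose $x_i\in D$ with
$\sigma(x_i,\zeta_0)=s_i$. For $0<i<N$ we can take $x_i$ in the interior of $D$.

On the segment from $x_0$ to $x_N$, the function $\sigma$ takes every value in
$[s_0,s_N]$. So $\Gamma$ is at most the variation of $f$ on this segment. This
gives the upper bound for $\Gamma$ in \eqref{size}, and the other two bounds are
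clear. It follows that $\Gamma$ is continuous everywhere.

The restriction of $f$ to the segment is a nonconstant analytic function with at
least $N-1$ critical points. The fibers of a compact semianalytic family have a
uniformly bounded number of connected components \cite[Theorem 3.14]{BM}. Hence
$N$ is bounded when $\zeta_0$ stays in a compact subset of $\R\times(0,T_*)$.

For a function $g(x_h,\zeta)$ define
\[
S[g](\zeta)=\sum_{i=1}^N\epsilon_i\big(g(x_i,\zeta)-g(x_{i-1},\zeta)\big)
=\sum_{i=0}^Nc_i\,g(x_i,\zeta).
\]
Then $\sum c_i=0$ and $|c_0|=|c_N|=1$. For $\zeta$ near $\zeta_0$ the numbers
$\sigma(x_i,\zeta)$ keep their order. Let $\vartheta(s)$ equal $\epsilon_i$
between $\sigma(x_{i-1},\zeta)$ and $\sigma(x_i,\zeta)$, and zero elsewhere.
Since $\nabla_hQ=WF_s\nabla_h\sigma$,
\[
\Gamma-S[f]=\int_{\sigma(D,\zeta)}(|F_s|-\vartheta F_s)\,ds,\qquad
J-S[Q]=\int_{\sigma(D,\zeta)}W(|F_s|-\vartheta F_s)\,ds .
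\]
Consequently, near $\zeta_0$,
\begin{equation}\label{touch}
\Gamma\ge S[f]\ \text{ with equality at }\zeta_0,\qquad
|J-S[Q]|\le(\Gamma-S[f])\max_D|w| .
\end{equation}
If $\zeta_0\notin\mathcal O$, then \eqref{touch} holds with $S=0$.

Thus $\Gamma$ is touched from below at every point by a smooth function, with
locally uniform $C^2$ bounds. It is therefore locally semiconvex and locally
Lipschitz. By \eqref{touch}, $J$ is locally Lipschitz as well. At almost every
$\zeta_0$ the function $\Gamma$ is twice differentiable, and \eqref{touch} gives
\[
\p_t\Gamma=S[\p_tf],\qquad \p_zJ=S[\p_zQ],\qquad \p_z^2\Gamma\ge S[\p_z^2f].
\]
By \eqref{feq}, the left side of \eqref{ineq} is then at most
$S[\Delta_hf-u_h\cdot\nabla_hf]$. If $x_i$ is interior to $D$, then
$c_if(\cdot,\zeta_0)$ has a local maximum at $x_i$, and this point contributes a
nonpositive term. Only $x_0$ and $x_N$ can lie on $\p D$. So \eqref{ineq} holds
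almost everywhere. It holds for distributions because the singular part of
$\p_z^2\Gamma$ is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we take Theorem \ref{global} for granted. We begin with the
leading term of a solution at large times.

\begin{lem}\label{asym}
Let $V$ belong to the class \eqref{class} on $[\tau_1,\infty)$, with
$V(\tau_1)\ne0$. Suppose that $\p_\tau V+AV=R$, where
$\|R\|_X\le Ce^{-\tau/4}\|A^{1/2}V\|_X$. Then
$\|A^{1/2}V\|_X\lesssim\|V\|_X$. Moreover, there is an eigenvalue $\mu$ of $A$
such that $e^{\mu\tau}V$ converges in $X$ to a nonzero eigenfunction with
eigenvalue $\mu$.
\end{lem}

\begin{proof}
As long as $V\neq0$, the quotient $\Lambda=\|A^{1/2}V\|^2/\|V\|^2$ satisfies
\[
\Lambda'+\frac{\|(A-\Lambda)V\|^2}{\|V\|^2}\le C^2e^{-\tau/2}\Lambda,\qquad
(\log\|V\|)'=-\Lambda+O(e^{-\tau/4}\Lambda^{1/2}).
\]
So $\Lambda$ is bounded, $V$ never vanishes, and $\Lambda$ has a limit $\mu$.
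The second term on the left is integrable in $\tau$, so $\mu$ is an eigenvalue.
We obtain $\|V\|=e^{-(\mu+o(1))\tau}$ and $\|R\|\lesssim e^{-(\mu+1/8)\tau}$.

Apply Duhamel's formula from $\tau_1$ to the spectral components above $\mu$,
and from $+\infty$ to those below $\mu$. The spectral gaps equal $1/2$, so both
parts are $O(e^{-(\mu+1/8)\tau})$. The remaining component is
$e^{-\mu\tau}V_\infty+O(e^{-(\mu+1/8)\tau})$. The lower bound for $\|V\|$ shows
that $V_\infty\ne0$.
\end{proof}

We next solve the constraint \eqref{con} among Hermite functions. In the next two
lemmas, $z$, $r$ and $\theta$ refer to the variable $y$. Let $f=P(\p)G$ with $P$
homogeneous of degree $d$, and let $w=\Delta^{-1}\Delta_hf$. Write
\[
|\xi_h|^2P(\xi)=|\xi|^2P_1(\xi)+Y(\xi),
\]
where $Y$ is a harmonic polynomial, homogeneous of degree $d+2$. The function
$\Delta^{-1}G$ differs from a multiple of $|y|^{-1}$ by a Gaussian error at
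infinity. Hence, for $|y|\ge1$,
\begin{equation}\label{tail}
w=T+O(|y|^CG),\qquad T=c_d\,Y(y)|y|^{-2d-5},\quad c_d\ne0,
\end{equation}
and similarly for derivatives. We call $T$ the \emph{tail}. It is harmonic and
homogeneous of degree $-d-3$. If $T\neq0$, then $\nabla_hT\not\equiv0$. If
$T=0$, then $|\xi|^2$ divides $P$, so that
\begin{equation}\label{notail}
f=\Delta h,\qquad w=\Delta_hh
\end{equation}
for a Hermite function $h$. We shall use that a finite sum of homogeneous
functions which is $O(|y|^CG)$ along almost every ray must vanish.

\begin{lem}\label{L1}
If $f\ne0$ is a Hermite function with $\{f,w\}=0$, then $f$ is axially symmetric.
\end{lem}

\begin{proof}
Suppose first that $T\ne0$, and write $f=qG$ with $q$ a polynomial. By
\eqref{tail},
\[
G^{-1}\{f,T\}=\{q,T\}-\tfrac12q\,T_\theta
\]
is $O(|y|^CG)$, and so it vanishes. Its part of highest degree gives
$T_\theta=0$. Then $f_\theta T_r=0$, and hence $f_\theta=0$.

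Now suppose that $T=0$. Write $\Delta_hh=\alpha G$ and $\p_z^2h=\beta G$. The
leading parts of the polynomials $\alpha$ and $\beta$ have ratio $r^2/z^2$. So
for all but finitely many $z$, the rational function $\alpha/\beta$ of
$y_h\in\mathbb C^2$ is not constant. Fix such a $z$.

The constraint reads $\{\alpha/\beta,\beta G\}=0$. On a regular arc of a level
curve of $\alpha/\beta$ on which $\beta\ne0$, it says that
\[
d\beta/\beta=\tfrac14\,d(y_1^2+y_2^2).
\]
This identity extends to the compact Riemann surface of the irreducible
algebraic curve containing the arc. There the left side has only simple poles,
while every pole of the right side has order at least two. Thus $y_1^2+y_2^2$
has no poles. It is constant on the curve, and so is $\beta$. It follows first
that $\alpha/\beta$ is radial, and then that $\beta$ is radial. Hence $\p_z^2h$
is axially symmetric, and so are $h$ and $f$.
\end{proof}

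\begin{lem}\label{L2}
Let $f\ne0$ be an axially symmetric Hermite function. Let $f'$ be a real Hermite
function with zero angular mean, and put $w'=\Delta^{-1}\Delta_hf'$. If
\begin{equation}\label{lin}
\{f',w\}+\{f,w'\}=0,
\end{equation}
then $f'=b\cdot\nabla_hf$ for some $b\in\R^2$.
\end{lem}

\begin{proof}
Each angular Fourier mode of $f'$ satisfies \eqref{lin}. So let $f'\neq0$ be a
complex Hermite function of degree $d'$ and of mode $e^{ik\theta}$, $k\ge1$, with
tail $T'$. Put $\p_+=\p_1+i\p_2$. We must show that $f'$ is a multiple of
$\p_+f$. Equation \eqref{lin} becomes $w'\,\p_+f=f'\,\p_+w$. By \eqref{tail},
\begin{equation}\label{lin2}
T'\,\p_+f=f'\,\p_+T .
\end{equation}

\emph{Case 1: $T\ne0$.} The function $\rho=f'/\p_+f=T'/\p_+T$ is homogeneous of
degree $d+1-d'$ by the second expression. By the first, it behaves like
$|y|^{d'-d-1}$ along almost every ray. Hence $d'=d+1$, and
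\[
\rho=\rho_0(\phi)\,e^{i(k-1)\theta},
\]
where $\phi$ is the angle from the vertical axis. The functions $f'$ and $\p_+f$
now have the same eigenvalue, and $T'$ and $\p_+T$ are both harmonic. Since
$y\cdot\nabla\rho=0$, we get
\begin{equation}\label{rho}
\Delta\rho+2\nabla\rho\cdot\frac{\nabla\p_+f}{\p_+f}=0,\qquad
\Delta\rho+2\nabla\rho\cdot\frac{\nabla\p_+T}{\p_+T}=0 .
\end{equation}
Subtracting gives $\rho_0'\,\p_\phi(f_r/T_r)=0$.

If $\rho_0'\not\equiv0$, then by analyticity $\p_+f$ is a multiple of $\p_+T$ on
each sphere about the origin. On such a sphere $\p_+f$ is a polynomial of degree
at most $d+1$, while $\p_+T$ is a spherical harmonic of degree $d+3$. This forces
$\p_+f=0$, which is false. So $\rho_0$ is constant. Then \eqref{rho} reduces to
$(k^2-1)\rho/r^2=0$. Thus $k=1$ and $\rho$ is constant.

\emph{Case 2: $T=0$.} By \eqref{lin2} also $T'=0$. Take $h$ and $h'$ as in
\eqref{notail}, and put $g=\p_+h$. Our equation is
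\begin{equation}\label{gh}
\p_z^2g\;\Delta_hh'=\Delta_hg\;\p_z^2h'.
\end{equation}
Expand $g=\sum g_j(y_h)E_j(z)$ and $h'=\sum h'_j(y_h)E_j(z)$, where
\[
E_j=(-2\p_z)^je^{-z^2/4}=\big(z^j-j(j-1)z^{j-2}+\cdots\big)e^{-z^2/4},
\qquad \p_z^2E_j=\tfrac14E_{j+2}.
\]
In each sum the indices have a single parity. The coefficients are
two-dimensional Hermite functions, of modes $1$ and $k$ respectively. Such a
function $\alpha$ of degree $n$ is determined up to a factor by its mode and
degree, and it satisfies
\begin{equation}\label{2d}
\Delta_h\alpha=-\tfrac12\big(r\alpha_r+(n+2)\alpha\big).
\end{equation}

Let $\alpha=g_m$ and $\beta=h'_{m'}$ be the nonzero coefficients of highest
index, of degrees $n$ and $n'$. The highest power of $z$ in \eqref{gh} gives
$\alpha\Delta_h\beta=\beta\Delta_h\alpha$. By \eqref{2d} this means
$r\p_r\log(\beta/\alpha)=n-n'$. The left side tends to $n'-n$ as $r\to\infty$.
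So $n=n'$, and $\alpha$ and $\beta$ have proportional radial profiles. Both solve
\eqref{2d}, and hence $k=1$. We normalize $h'$ so that $\beta=\alpha$.

The difference $\delta=h'_{m'-2}-g_{m-2}$ has mode $1$ and degree $n+2$, with
missing coefficients read as zero. Thus $\delta=c\,\Delta_h\alpha$ for a constant
$c$. The coefficient of $z^{m+m'}$ in \eqref{gh} gives
\[
4(m'-m)\,\alpha\Delta_h\alpha+\alpha\Delta_h\delta-\delta\Delta_h\alpha=0 .
\]
Put $\kappa=\Delta_h\alpha/\alpha$. Applying \eqref{2d} to $\alpha$ and to
$\Delta_h\alpha$, we can rewrite the last identity as
\[
4(m'-m)\,\kappa=c\,\big(\kappa+\tfrac12r\kappa_r\big).
\]
The function $\kappa$ is rational in $r$. Since $\alpha$ vanishes to first order
at $r=0$, we have $\kappa(0)=-(n+3)/2\neq0$. Also $\kappa\sim r^2/4$ as
$r\to\infty$. These two limits give $4(m'-m)=c$ and $4(m'-m)=2c$. Hence $m'=m$.

We have shown that every nonzero solution $h'$ of \eqref{gh} has mode $1$, the
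same degree as $g$, and highest index $m$. After our normalization, $h'-g$ is a
solution with no term of index $m$ or higher. Therefore $h'=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u\not\equiv0$. By Theorem \ref{global} the solution is
global. By the energy identity, $\|u\|_2\|\nabla u\|_2$ is small at some time.
From then on the standard small-data estimates give
\[
\frac{d}{dt}\|\nabla^ju\|_2^2+\|\nabla^{j+1}u\|_2^2\le0,\qquad 0\le j\le3 .
\]
Hence $\|\nabla^ju\|_2\lesssim t^{-j/2}$, and by interpolation
$\|U\|_\infty+\|\nabla U\|_\infty\lesssim e^{-\tau/4}$.

Lemma \ref{asym} therefore applies to \eqref{sim}. We get
\begin{equation}\label{lead}
e^{\mu\tau}\Omega\to\Omega_\infty\ne0\ \text{ in }X,\qquad
\|A^{1/2}\Omega\|_X\lesssim e^{-\tau/2}.
\end{equation}
The eigenfunction $\Omega_\infty$ is horizontal and divergence free. So
$\Omega_\infty=\curl(f_\infty e_3)$ for a Hermite function $f_\infty$. Convergence
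of vorticities in $X$ implies convergence of velocity gradients in $L^2$. We may
thus pass to the limit in $\Omega\cdot\nabla U_3=0$. By Lemma \ref{L1},
$f_\infty$ is axially symmetric.

For $b\in\R^2\times\{0\}$ let $K_b=e_3\times x+b$. This field generates the
rotations about a vertical line. Let $V_b$ be the Lie derivative
$K_b\cdot\nabla\omega-e_3\times\omega$, rescaled in the same way as $\omega$.
Then
\begin{equation}\label{Vb}
V_b=V_0+e^{-\tau/2}\,b\cdot\nabla\Omega .
\end{equation}
The field $V=V_b$ is horizontal and divergence free. Let $U_V$ be its
Biot--Savart velocity. Since the equations are invariant under rigid motions,
\begin{gather}
\p_\tau V+AV=-U\cdot\nabla V+V\cdot\nabla U-U_V\cdot\nabla\Omega
+\Omega\cdot\nabla U_V,\label{Veq}\\
V\cdot\nabla U_3+\Omega\cdot\nabla(U_V)_3=0 .\label{Vcon}
\end{gather}
The Sobolev and Calder\'on--Zygmund inequalities give
$\|U_V\|_\infty+\|\nabla U_V\|_6\lesssim\|A^{1/2}V\|_X$. Together with
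\eqref{lead}, this bounds the right side of \eqref{Veq} in $X$ by
$Ce^{-\tau/4}\|A^{1/2}V\|_X$.

We also need $V$ to lie in the class \eqref{class}. Using \eqref{class} with a
slightly smaller $t_0$ absorbs the factor $|x|$ in $K_b$ and shows that
$V\in C(X)\cap L^2_{\rm loc}(D(A^{1/2}))$ for $t>0$. Parabolic regularity for
\eqref{Veq} then gives the claim.

Suppose that $V_b\not\equiv0$ for every $b$. By Lemma \ref{asym},
$e^{\mu_b\tau}V_b$ converges to a nonzero eigenfunction $\curl(f'_be_3)$. The
field $V_b$ has zero mean under the rotations generated by $K_b$. In the variable
$y$, their axis converges to $\{y_h=0\}$. Hence $f'_b$ has zero angular mean.
Passing to the limit in \eqref{Vcon} and applying Lemma \ref{L2}, we find
\[
\mu_b=\mu+\tfrac12,\qquad
e^{(\mu+1/2)\tau}V_b\to c(b)\cdot\nabla\Omega_\infty\ne0
\]
for some horizontal vector $c(b)$. But \eqref{lead} and \eqref{Vb} show that, for
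$b=-c(0)$, this limit is zero in the sense of distributions. This is a
contradiction.

So $V_b\equiv0$ for some $b$. Then $\omega$, $f$ and $u$ are axially symmetric
about the axis of $K_b$ for all $t>0$, and by continuity also for $t=0$. By
\eqref{stream}, $\omega$ is parallel to $e_\theta$, and therefore $u^\theta=0$.
\end{proof}

\section{Proof of Theorem \ref{global}}

We use three known facts about suitable weak solutions. For a cylinder
$\mathcal Q=B_\rho(x)\times(t-\rho^2,t)$ put
\[
\mathcal E(\mathcal Q)=\frac1\rho\operatorname*{ess\,sup}_{(t-\rho^2,t)}
\int_{B_\rho}|u|^2+\frac1\rho\int_{\mathcal Q}|\nabla u|^2
+\frac1{\rho^2}\int_{\mathcal Q}\big(|u|^3+|p-p_{B_\rho}|^{3/2}\big).
\]
\begin{enumerate}
\item[(a)] Suppose that a finite-energy solution is bounded in time with values
in $\dot B^{-1}_{\infty,\infty}$, which has the norm
$\sup_{s>0}\sqrt s\,\|e^{s\Delta}u\|_\infty$. Then $\mathcal E$ is uniformly
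bounded on small cylinders away from the initial time. The velocity terms are
estimated in \cite{SZ}, and the pressure term follows from the usual pressure
decay estimate.
\item[(b)] A sequence with $\mathcal E$ locally bounded has a subsequence which
converges in $L^3_{\rm loc}$, and weakly in $L^2_{\rm loc}$ at each time, to a
suitable weak solution. If its supremum norms are unbounded on every backward
cylinder with a given vertex, then the limit is singular at that vertex. See
\cite[Section 2]{AB}.
\item[(c)] Let $\omega$ be a bounded function on a half-space times $(-1,0]$,
with $\nabla\omega,\nabla^2\omega,\p_t\omega$ square integrable on bounded sets.
If $|\p_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)$ and
$\omega(\cdot,0)=0$, then $\omega\equiv0$. See \cite{ESS}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that $T_*<\infty$. By partial regularity \cite{CKN}, the set $\Sigma$ of
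singular points at time $T_*$ is compact and nonempty, and
$\mathcal H^1(\Sigma)=0$. There is also an $L$ such that $u$ and its spatial
derivatives are bounded on $\{|x|\ge L\}\times[T_*/2,T_*)$. After a translation
we may assume that $0\in\Sigma$.

\emph{Step 1: a scale-invariant bound.} In the exterior region,
$(\p_t+u\cdot\nabla-\Delta)|\omega|\le C|\omega|$. Comparison with a function
$C_1e^{C_2t-|x|}$, followed by integration along horizontal rays, gives
\begin{equation}\label{ext}
|\omega|+|f|\lesssim e^{-|x|/2}\qquad\text{for }|x|\ge L,\ \ T_*/2\le t<T_* .
\end{equation}
Here $f$ is normalized as in \eqref{stream}.

Apply Proposition \ref{circ} with $D=\{|x_h|\le L\}$. The right side of
\eqref{ineq} is bounded. By \eqref{size}, $\Gamma$ and $J$ are bounded for
$|z|\ge L$. Test \eqref{ineq} with a cutoff in $z$ that equals one on $[-L,L]$.
This shows that $\int_{-L}^L\Gamma\,dz$ is bounded up to time $T_*$. With
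\eqref{size} and \eqref{ext} we obtain
\begin{equation}\label{crit}
\int_\R m(z,t)\,dz\le M\quad\text{for }T_*/2\le t<T_*,\qquad
m(z,t)=\sup_{x_h}|f(x_h,z,t)| .
\end{equation}
The kernel of $e^{s\Delta}\mathbb P$ is bounded by $C(\sqrt s+|x|)^{-3}$, whose
integral over any horizontal plane is at most $Cs^{-1/2}$. Since
$u=\mathbb P(fe_3)$, we get $\sqrt s\,\|e^{s\Delta}u\|_\infty\lesssim M$. So (a)
applies.

By (b), along a sequence $\lambda_j\to0$ the solutions
$\lambda_ju(\lambda_jx,T_*+\lambda_j^2t)$ converge to a suitable weak solution
$\bar u$ on $\R^3\times(-\infty,0]$. It is singular at the origin, and
$\mathcal E$ is uniformly bounded on all cylinders. We note that a solution with
this bound vanishes at almost every time at which its vorticity vanishes. Indeed,
it is then harmonic in $x$, with $\int_{B_\rho}|u|^2\lesssim\rho$ for all $\rho$.
Write $\bar\omega=\curl\bar u$.

\emph{Step 2: $\bar\omega(\cdot,0)=0$.} Along a sequence $t\to T_*$, the measures
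$m(z,t)\,dz$ converge to a finite measure $\nu$, and $f(\cdot,t)$ converges to a
measure $f_*$. They satisfy
\[
|f_*|\le dx_h\otimes\nu,\qquad \curl u(\cdot,T_*)=\curl(f_*e_3).
\]
For almost every $x_2$, the line $\R\times\{x_2\}\times\{0\}$ misses $\Sigma$.
Integrating $\omega_2=-\p_1f$ in $x_1$ and using \eqref{ext}, we see that $f$ is
bounded near this line up to time $T_*$. It follows that $|f_*|$ gives no mass to
the plane $z=0$. The rescaled measure $\lambda_jf_*(\lambda_j\,\cdot)$ therefore
has mass
\[
\lambda_j^{-2}|f_*|(B_{\lambda_j\rho})
\le\pi\rho^2\,\nu\big(\{0<|z|<\lambda_j\rho\}\big)\longrightarrow0
\]
in $B_\rho$, for each $\rho$. This proves the claim.

\emph{Step 3: $\bar u$ is bounded in $\{z>z_0\}\times(-1,0)$ for some $z_0$.}
The bound \eqref{crit} is invariant under the rescaling. So, along a subsequence,
the rescaled measures $m\,dz\,dt$ converge to a measure $\bar\nu$ which is finite
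on $\R\times[-\ell,0]$ for every $\ell$. For all test fields $\varphi$,
\begin{equation}\label{dom}
|\langle\bar\omega,\varphi\rangle|\lesssim
\int\|\nabla_h\varphi(\cdot,z,t)\|_{L^1(\R^2)}\,d\bar\nu(z,t).
\end{equation}
If the claim fails, there are points $(x^j,t^j)$ with $x_3^j\to\infty$ and
$-1\le t^j\le0$ such that $|\bar u|$ has essential supremum at least $j$ on the
backward cylinder of radius $1/j$ at $(x^j,t^j)$. By (b), a subsequence of the
corresponding translates of $\bar u$ converges to a solution which is singular at
the origin. By \eqref{dom} and the finiteness of $\bar\nu$, this solution has zero
vorticity. By the observation in Step 1 it is zero, which is a contradiction.

\emph{Step 4: conclusion.} By local regularity, the spatial derivatives of
$\bar u$ are bounded in $\{z>z_0+1\}\times(-\frac12,0)$. Step 2 and a rescaled
form of (c) give $\bar\omega=0$ there. For almost every $t$, the slice
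$\R^3\times\{t\}$ contains no singular point \cite{CKN}, and then
$\bar u(\cdot,t)$ is analytic in $x$ \cite{Ka}. Hence $\bar\omega=0$ in
$\R^3\times(-\frac12,0)$, and so $\bar u=0$ there. This contradicts the
singularity at the origin.
\end{proof}

\section{Appendix}

In this appendix we prove Lemma \ref{fact}. Real analytic germs are extended to
complex values of all variables.

Let $(F,W)(s,\zeta)$ be a germ at $(s_0,\zeta_0)$ such that $F(\cdot,\zeta_0)$ is
not constant. For $(c,\zeta)$ near $(F(s_0,\zeta_0),\zeta_0)$, let
$s_1,\dots,s_n$ be the roots of $F(s,\zeta)=c$ near $s_0$. The polynomial
\[
\Pi(\eta;c,\zeta)=\prod_{i=1}^n\big(\eta-W(s_i,\zeta)\big)
\]
has holomorphic coefficients. We call the germ \emph{reduced} if the discriminant
of $\Pi$ is not identically zero. A reduced germ stays reduced at nearby base
points.

\begin{lem}\label{lift}
Let $(F,W)$ be reduced, and let $(f,w)(x,\zeta)$ be a germ at $(x_0,\zeta_0)$, in
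any number of variables $x$. Suppose that $f(\cdot,\zeta_0)$ is not constant,
$f(x_0,\zeta_0)=F(s_0,\zeta_0)$, and $\Pi(w;f,\zeta)\equiv0$. Then there is a
unique holomorphic germ $\sigma$ with $\sigma(x_0,\zeta_0)=s_0$ and
$(f,w)=(F,W)(\sigma,\zeta)$. It is real if the data are real.
\end{lem}

\begin{proof}
The map $(f,\zeta)$ is open. So the discriminant, evaluated at $(f,\zeta)$,
vanishes only on a proper analytic set. Off this set, exactly one root $s_i$ of
$F=f$ satisfies $W(s_i,\zeta)=w$. This root is simple, so it depends
holomorphically on $(x,\zeta)$. It is bounded, and it extends by Riemann's
theorem. Reality follows from uniqueness.
\end{proof}

\begin{lem}\label{local}
Let $f,w$ be real analytic near $(x_0,\zeta_0)$, where $x_0\in\R^2$. If
$\{f,w\}=0$ and $f(\cdot,\zeta_0)$ is not constant, then $(f,w)$ factors through
a real reduced germ as in Lemma \ref{lift}.
\end{lem}

\begin{proof}
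Choose a real line $x_0+se$ on which $f(\cdot,\zeta_0)$ is not constant. Let
$(F_0,W_0)(s,\zeta)$ be the restriction of $(f,w)$ to it, and let $\Pi_0$ be the
associated polynomial. Near a point of the line where $\p_sF_0\ne0$, the
constraint makes $w$ a function of $(f,\zeta)$. So $\Pi_0(w;f,\zeta)$ vanishes
near that point, and hence identically.

Remove from a connected neighborhood of $(0,\zeta_0)$ the proper analytic set
over which $F_0(\cdot,\zeta)=F_0(s,\zeta)$ has a multiple root. The complement is
connected, and on it the roots $s'$ are locally holomorphic in $(s,\zeta)$. Call
$s'$ equivalent to $s$ if $W_0(s',\zeta)\equiv W_0(s,\zeta)$ as germs. By analytic
continuation, all equivalence classes have the same size $\ell$.

Let $\psi(s,\zeta)$ be the product of the members of the class of $s$. This
function is holomorphic and bounded, so it extends across the removed set. It is
real for real arguments. At $\zeta=\zeta_0$ every root $s'$ has modulus comparable
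to $|s|$. Thus $\psi(\cdot,\zeta_0)$ has a zero of order exactly $\ell$, and
$(\psi,\zeta)$ is a finite map of degree $\ell$. It is constant on classes, so its
generic fibers are precisely the classes.

By Riemann's theorem, $(F_0,W_0)=(F,W)(\psi,\zeta)$ for a real analytic germ
$(F,W)$. This germ is reduced by construction, and $\Pi_0=\Pi^\ell$. Lemma
\ref{lift} now applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fact}]
Identify two real reduced germs if they differ by an analytic change of
coordinates $(s,\zeta)\mapsto(\tilde s(s,\zeta),\zeta)$. Suppose that two reduced
germs have the same value of $(F,W,\zeta)$ at their base points, and that their
complex images share open pieces arbitrarily near these points. By the identity
theorem, each germ annihilates the polynomial $\Pi$ of the other. By Lemma
\ref{lift}, each factors through the other, and by uniqueness the two
factorizations are mutually inverse. So the germs are identified.

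This has two consequences. First, the classes of reduced germs form a Hausdorff
analytic manifold $\mathcal M$, with charts $(s,\zeta)$ obtained by moving the
base point. The functions $F$, $W$ and $\zeta$ are defined on $\mathcal M$, and
$\zeta$ is a submersion with one-dimensional fibers $\mathcal M_\zeta$. Second,
the class of the germ in Lemma \ref{local} is uniquely determined by $(f,w)$ and
the point $(x_h,\zeta)$. We thus obtain an analytic map
$\pi:\R^2\times\mathcal O\to\mathcal M$ which preserves $\zeta$ and satisfies
$(f,w)=(F,W)\circ\pi$.

Fix $\zeta_0\in\mathcal O$. Since $D$ is simply connected, $\pi(\cdot,\zeta_0)$
lifts on $D$ to the universal cover of a component of $\mathcal M_{\zeta_0}$. This
cover is a line. Hence $\pi(\cdot,\zeta_0)=\iota_0\circ\sigma_0$, where $\iota_0$
is an immersion of a compact interval $\bar I$ and $\sigma_0(D)\subset I$. By
flowing along smooth lifts of $\p_z$ and $\p_t$, we extend $\iota_0$ to a local
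diffeomorphism $\iota:I\times O\to\mathcal M$ which preserves $\zeta$. By
compactness of $D$, after shrinking $O$ we have $\pi=\iota(\sigma,\zeta)$ for a
smooth $\sigma$ close to $\sigma_0$.

Pulling back $F$ and $W$ by $\iota$ gives the required factorization. The zeros of
$F_s$ are isolated because $F$ is analytic and nonconstant on each fiber chart.
Finally, each $\iota(\cdot,\zeta)$ lifts to an embedding of $I$ in the universal
cover of the fiber. So the quantities in \eqref{GJ} are the integrals of $|dF|$
and $W|dF|$ over the lifted image of $D$ in that cover. They do not depend on any
of the choices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. Albritton and T. Barker, On local Type I singularities of the
Navier--Stokes equations and Liouville theorems, J. Math. Fluid Mech. 21 (2019).

\bibitem{BM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets,
Publ. Math. IH\'ES 67 (1988).

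\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of
suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math.
35 (1982).

\bibitem{CC} D. Chae and H.-J. Choe, Regularity of solutions to the
Navier--Stokes equation, Electron. J. Differential Equations (1999), No. 5.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak,
$L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness,
Russian Math. Surveys 58 (2003).

\bibitem{FS} C. Foias and J.-C. Saut, Asymptotic behavior, as $t\to+\infty$, of
solutions of Navier--Stokes equations and nonlinear spectral manifolds, Indiana
Univ. Math. J. 33 (1984).

\bibitem{GS} Th. Gallay and V. \v{S}ver\'ak, Remarks on the Cauchy problem for
the axisymmetric Navier--Stokes equations, Confluentes Math. 7 (2015).

\bibitem{GW} Th. Gallay and C. E. Wayne, Long-time asymptotics of the
Navier--Stokes and vorticity equations on $\R^3$, Philos. Trans. Roy. Soc. A 360
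(2002).

\bibitem{Ka} C. Kahane, On the spatial analyticity of solutions of the
Navier--Stokes equations, Arch. Rational Mech. Anal. 35 (1969).

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak,
Liouville theorems for the Navier--Stokes equations and applications, Acta Math.
203 (2009).

\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the
three-dimensional Cauchy problem for the Navier--Stokes equations in the presence
of axial symmetry, Zap. Nauchn. Sem. LOMI 7 (1968).

\bibitem{LRT} Z. Lei, X. Ren and G. Tian, A geometric characterization of
potential Navier--Stokes singularities, preprint (2025).

\bibitem{Ma} K. Masuda, On the analyticity and the unique continuation theorem
for solutions of the Navier--Stokes equation, Proc. Japan Acad. 43 (1967).

\bibitem{MM} J.-F. Mattei and R. Moussu, Holonomie et int\'egrales premi\`eres,
Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

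\bibitem{SZ} G. Seregin and D. Zhou, Regularity of solutions to the
Navier--Stokes equations in $\dot B^{-1}_{\infty,\infty}$, J. Math. Sci. 244
(2020).

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal
and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968).

\bibitem{WGX} C. Wang, Y. Gao and X. Xue, Joint space-time analyticity of mild
solutions to the Navier--Stokes equations, J. Math. Anal. Appl. 515 (2022).

\bibitem{Pl} A Liouville theorem for steady Navier--Stokes flows in $\R^3$ with
vorticity in a fixed plane, arXiv:2612.24117 (2026).

\end{thebibliography}

\end{document}
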